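\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Th}{Th}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rema}{Remark}

\title{Dp-minimality of the $p$-adics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolich, Goodrick, and Lippel that the field of $p$-adic numbers is dp-minimal. We begin with an elementary counting argument for locally compact fields, in which one point of a closest pair is deleted from a finite set. We then combine it with Macintyre's quantifier elimination to bound linearly the number of types in one variable over a finite set. The proof applies without change to finite extensions of $\QQ_p$.
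\end{abstract}

\maketitle

\section{Introduction}

This note concerns dp-minimality---see Definition~\ref{basic}---a one-dimensional form of dependence which originates with Shelah~\cite{shelah} and was developed by Onshuus and Usvyatsov~\cite{ou}. One of the central examples is the field $\QQ_p$, shown to be dp-minimal by Dolich, Goodrick, and Lippel~\cite[Theorem 6.6]{dgl}. Their proof applies $p$-adic cell decomposition and then analyzes, in a saturated model, the distances between the centers of two mutually indiscernible sequences of cells. A second proof is due to Aschenbrenner, Dolich, Haskell, Macpherson, and Starchenko~\cite[Section 7]{adhms}. It also starts from cell decomposition, and shows by a case analysis that a type over a finite set is determined by the center of a cell or by one of a small number of balls attached to the centers. This gives a linear bound on the number of types in one variable, as well as bounds in several variables. For related bounds see Anderson~\cite{anderson}, and for general results on valued fields see Chernikov and Simon~\cite{cs} and Johnson~\cite{johnson}.

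Our aim is a simpler proof of the theorem. Like the proof in~\cite{adhms}, which is the closest to ours, it passes through the linear bound, but we obtain that bound by a short induction. We use no cell decomposition, indiscernible sequences, saturated models, or trees of balls. The only result we quote from model theory is quantifier elimination.

Several ingredients are borrowed. That a linear bound implies dp-minimality was observed in~\cite[Section 3]{dgl}, and the invariance of power cosets under small perturbations is used in both of the proofs above. Factoring all polynomials of bounded degree over one finite extension is a standard device in $p$-adic model theory; see Denef~\cite{denef}. Closest pairs and packing arguments are familiar from discrete geometry, where related linear bounds appear in~\cite{ck} and~\cite{hm}. Our contribution is the induction in Proposition~\ref{count}, which we have not seen applied to this question.

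The note is organized as follows. Section~\ref{facts} recalls the definitions and reduces dp-minimality to counting. Section~\ref{local} contains the induction and involves no model theory. In Section~\ref{padic} we deduce the theorem.

\section{Basic facts on dp-minimality}\label{facts}

Throughout, $x$ is a single variable and $\#A$ is the cardinality of $A$.

\begin{defi}\label{basic}
Formulae $\phi(x,\ob{y})$, $\psi(x,\ob{y})$ and sequences $\{\ob{a}_i : i\in\omega\}$, $\{\ob{b}_j : j\in\omega\}$ in a structure form an \emph{ICT pattern} if for every $i,j\in\omega$ the set
\[
\{\phi(x,\ob{a}_i),\psi(x,\ob{b}_j)\}\cup\{\neg\phi(x,\ob{a}_k): k\neq i\}\cup\{\neg\psi(x,\ob{b}_l): l\neq j\}
\]
is consistent. A theory is \emph{dp-minimal} if none of its models contains an ICT pattern.
\end{defi}

Let $\mf{M}$ be a structure, $\Delta(x,\ob{y})$ a finite set of formulae, and $A$ a finite set of tuples from $\mf{M}$ of the same length as $\ob{y}$. Two elements have the same \emph{$\Delta$-type over $A$} if they satisfy the same formulae $\phi(x,\ob{a})$ with $\phi\in\Delta$ and $\ob{a}\in A$. We let $S^{\Delta}(A)$ be the set of $\Delta$-types over $A$ of elements of $\mf{M}$. The following criterion is essentially~\cite[Proposition 3.2]{dgl}; we include a proof.

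\begin{fact}\label{criterion}
Suppose that for each finite $\Delta(x,\ob{y})$ there is a constant $B$ such that $\#S^{\Delta}(A)\leq B\cdot\#A$ for all nonempty finite sets $A$ of tuples from $\mf{M}$. Then $\Th(\mf{M})$ is dp-minimal.
\end{fact}

\begin{proof}
Suppose $\phi$ and $\psi$ give an ICT pattern in some model of $\Th(\mf{M})$. Let $B$ be the constant for $\Delta=\{\phi,\psi\}$ and fix an integer $N>2B$. That model contains tuples $\ob{a}_i$, $\ob{b}_j$ and elements $e_{ij}$, for $i,j<N$, such that
\[
\phi(e_{ij},\ob{a}_k)\iff k=i \qquad\text{and}\qquad \psi(e_{ij},\ob{b}_l)\iff l=j
\]
for all $i,j,k,l<N$. Their existence is expressed by a sentence, so we may find them in $\mf{M}$. The $e_{ij}$ then have $N^2$ different $\Delta$-types over a set of at most $2N$ tuples. Hence $N^2\leq 2BN$, a contradiction.
\end{proof}

\section{Counting in locally compact fields}\label{local}

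In this section $L$ is a field with an absolute value $|\cdot|$ whose closed balls are compact, and $H$ is an open subgroup of $L^{\times}$ of finite index. For $a\in L$ write $[a]=aH$, so that $[0]=\{0\}$. The number $h$ of classes $[a]$ is finite, and $[ab]$ is determined by $[a]$ and $[b]$.

Since $H$ is open we may fix a real number $R>1$ such that $1+u\in H$ whenever $|u|\leq 1/R$. Writing $a+b=a(1+b/a)$ we see that
\begin{equation}\label{perturb}
[a+b]=[a]\qquad\text{whenever } a\neq 0 \text{ and } |a|\geq R|b|.
\end{equation}

\begin{defi}
For finite $C\subseteq L$, the \emph{$C$-profile} of $x\in L$ is the tuple $([x-c])_{c\in C}$.
\end{defi}

\begin{prop}\label{count}
There is a constant $D$ such that for every nonempty finite $C\subseteq L$ the number of $C$-profiles is at most $D\cdot\#C$.
\end{prop}

\begin{proof}
Cover the compact set $\{z\in L: |z|\leq R^2\}$ by $m$ open balls of radius $1/2$, and put $D=h^m$. We argue by induction on $\#C$. If $\#C=1$ there are at most $h\leq D$ profiles.

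Otherwise choose distinct $c_0,c_1\in C$ with $|c_1-c_0|$ as small as possible. The bijection $z\mapsto (z-c_0)/(c_1-c_0)$ of $L$ multiplies all differences by the same nonzero constant, so applying it to $C$ does not change the number of profiles. Thus we may assume that $0,1\in C$ and that distinct points of $C$ are at distance at least $1$.

First consider those $x$ with $|x|\geq R$. By~\eqref{perturb} we have $[x-1]=[x-0]$, so the $C$-profile of $x$ is determined by its $(C\setminus\{1\})$-profile. By induction these $x$ have at most $D(\#C-1)$ profiles.

Now consider those $x$ with $|x|<R$. If $c\in C$ and $|c|>R^2$, then $[x-c]=[-c]$ by~\eqref{perturb}, and this does not depend on $x$. There are at most $m$ other points in $C$, since each ball of our cover contains at most one. So these $x$ have at most $h^m=D$ profiles. Adding the two bounds completes the induction.
\end{proof}

\section{Dp-minimality of the $p$-adics}\label{padic}

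Fix a prime $p$ and let $K$ be $\QQ_p$ or any finite extension of it, regarded as a structure in the language of rings. Write $v$ for the valuation and $P_n$ for the set of $n$th powers in $K$, including $0$. We need two classical facts. The first is quantifier elimination, due to Macintyre~\cite{mac} for $\QQ_p$ and to Prestel and Roquette~\cite[Theorem 5.6]{pr} for finite extensions.

\begin{fact}\label{qe}
Every definable subset of $K^r$ is a finite Boolean combination of sets $\{\ob{z}\in K^r : f(\ob{z})\in P_n\}$, where $f$ is a polynomial over $K$ and $n\geq 1$.
\end{fact}

\begin{rema}
Conditions $f=0$ and $v(f)\leq v(g)$ need not be listed separately. If $\pi$ is a uniformizer and $\ell\neq p$ is prime, the first says that $f$ and $\pi f$ both lie in $P_2$, and the second says that $f^{\ell}+\pi g^{\ell}\in P_{\ell}$. In particular it makes no difference whether the valuation is included in the language.
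\end{rema}

The second fact is textbook material; see~\cite[Chapter II]{lang}.

\begin{fact}\label{fields}\mbox{}
\begin{enumerate}
\item The absolute value of $K$ extends to any finite extension of $K$, where it is ultrametric and has compact closed balls.
\item For each $d$, a fixed algebraic closure of $K$ contains only finitely many extensions of $K$ of degree at most $d$.
\item For each $n\geq 1$, the set $P_n$ contains a neighborhood of $1$ in $K$.
\end{enumerate}
\end{fact}

\begin{prop}\label{linear}
For each finite $\Delta(x,\ob{y})$ there is a constant $B$ such that $\#S^{\Delta}(A)\leq B\cdot\#A$ for all nonempty finite sets $A$ of tuples from $K$.
\end{prop}

\begin{proof}
By Fact~\ref{qe}, the formulae of $\Delta$ are equivalent in $K$ to Boolean combinations of finitely many conditions
\[
f_i(x,\ob{y})\in P_{n_i}\qquad (1\leq i\leq s).
\]
Let $n=n_1\cdots n_s$, and let $d\geq 1$ bound the degrees in $x$ of the $f_i$. By Fact~\ref{fields}(2) there is a finite extension $L$ of $K$ over which every nonzero polynomial in $K[x]$ of degree at most $d$ splits.

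By Fact~\ref{fields}(3) we may choose $0<\epsilon<1$ so that the open subgroup $U=\{u\in L: |u-1|<\epsilon\}$ of $L^{\times}$ satisfies $U\cap K\subseteq P_n$. Put
\[
H=\{p^{nk}u : k\in\ZZ,\ u\in U\}.
\]
Then $H$ is an open subgroup of $L^{\times}$ and $H\cap K\subseteq P_n$. Its index is finite, because its cosets are disjoint open sets, each of which meets the compact set $\{z\in L: |p|^n\leq |z|\leq 1\}$. Let $D$ be the constant given by Proposition~\ref{count} for $L$ and $H$. It does not depend on $A$.

Given $A$, let $C\subseteq L$ consist of $0$ and the roots of the nonzero polynomials among the $f_i(x,\ob{a})$ with $1\leq i\leq s$ and $\ob{a}\in A$. Then $\#C\leq (sd+1)\cdot\#A$. We claim that any $b,b'\in K$ with the same $C$-profile have the same $\Delta$-type over $A$.

Indeed, each $g(x)=f_i(x,\ob{a})$ is a constant times a (possibly empty) product of factors $x-c$ with $c\in C$. Hence $[g(b)]=[g(b')]$. So either $g(b)=g(b')=0$, or both values are nonzero and their quotient lies in $H\cap K\subseteq P_n\subseteq P_{n_i}$. In either case $g(b)\in P_{n_i}$ if and only if $g(b')\in P_{n_i}$, which proves the claim.

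It follows that $\#S^{\Delta}(A)\leq D\cdot\#C\leq D(sd+1)\cdot\#A$.
\end{proof}

Proposition~\ref{linear} and Fact~\ref{criterion} together give:

\begin{thm}
For every prime $p$ the theory $\Th(\QQ_p)$ is dp-minimal, as is the theory of every finite extension of $\QQ_p$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{anderson}
A.~Anderson, \emph{Combinatorial bounds in distal structures}, arXiv:2104.07769.

\bibitem{adhms}
M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson, and S.~Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5889--5949.

\bibitem{ck}
P.~B.~Callahan and S.~R.~Kosaraju, \emph{A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields}, J. ACM \textbf{42} (1995), 67--90.

\bibitem{cs}
A.~Chernikov and P.~Simon, \emph{Henselian valued fields and inp-minimality}, J. Symb. Log. \textbf{84} (2019), 1510--1526.

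\bibitem{denef}
J.~Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984), 1--23.

\bibitem{dgl}
A.~Dolich, J.~Goodrick, and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. \textbf{52} (2011), 267--288.

\bibitem{hm}
S.~Har-Peled and M.~Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM J. Comput. \textbf{35} (2006), 1148--1184.

\bibitem{johnson}
W.~Johnson, \emph{The classification of dp-minimal and dp-small fields}, J. Eur. Math. Soc. \textbf{25} (2023), 467--513.

\bibitem{lang}
S.~Lang, \emph{Algebraic Number Theory}, second edition, Graduate Texts in Mathematics 110, Springer, 1994.

\bibitem{mac}
A.~Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symb. Log. \textbf{41} (1976), 605--610.

\bibitem{ou}
A.~Onshuus and A.~Usvyatsov, \emph{On dp-minimality, strong dependence and weight}, J. Symb. Log. \textbf{76} (2011), 737--758.

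\bibitem{pr}
A.~Prestel and P.~Roquette, \emph{Formally $p$-adic Fields}, Lecture Notes in Mathematics 1050, Springer, 1984.

\bibitem{shelah}
S.~Shelah, \emph{Strongly dependent theories}, Israel J. Math. \textbf{204} (2014), 1--83.

\end{thebibliography}

\end{document}
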